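\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\Av{\mathbf{E}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\q{\mathfrak{q}}
\def\bmu{\boldsymbol{\mu}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\Br{\mathrm{Br}}
\def\Lie{\mathrm{Lie}}
\def\GL{\mathrm{GL}}
\def\ord{\mathrm{ord}}
\def\res{\mathrm{res}}
\def\cores{\mathrm{cor}}
\def\Xset{\mathcal{X}}
\def\tl{\tilde\lambda}

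\title{A criterion for Selmer companion curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two elliptic curves over a number field are $n$-Selmer companions if their corresponding quadratic twists have isomorphic $n$-Selmer groups. Mazur and Rubin gave sufficient conditions for two curves to be companions over every finite extension of the base field. We give necessary and sufficient conditions, for every $n$ and with no assumption on the curves. In particular, the orders of these Selmer groups determine the Galois module $E[n]$, and even $E[2n]$ when $n$ is even.
\end{abstract}

\maketitle

\section{Introduction}

A Galois isomorphism between the $n$-torsion of two elliptic curves places their $n$-Selmer groups in a single cohomology group, where they can be compared. Mazur and Rubin \cite{MR} made this comparison for all quadratic twists at once.

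\begin{defn}[\cite{MR}]
Elliptic curves $E_1,E_2$ are {\em $n$-Selmer companions} over a number field $K$ if $\Sel_n(E_1^\chi/K)\cong\Sel_n(E_2^\chi/K)$ for all quadratic characters $\chi$ of $K$.
\end{defn}

By primary decomposition it is enough to treat prime powers $n=p^k$. The main theorem of \cite{MR} (Theorem 3.1 there, and its refinement Theorem 6.1) gives conditions under which $E_1$ and $E_2$ are $p^k$-Selmer companions over {\em every finite extension} of $K$. Later work includes
\begin{itemize}
\item a theorem of \v{C}esnavi\v{c}ius \cite{Ces} that recovers $\Sel_n$ from the $n$-torsion, for abelian varieties with Tamagawa numbers prime to $p$, good reduction above $p$, and ramification indices above $p$ less than $p-1$;
\item infinite families of companions for $n=3$ \cite{Spencer} and $n=2$ \cite{Nacc}, and an analogue for modular forms \cite{JMS};
\item two partial converses. Yu \cite{Yu} proved that $2$-Selmer companions over $K$, and even near-companions, have isomorphic $2$-torsion. Chiu \cite{Chiu} proved that curves with the same $p$-Selmer groups over all finite extensions, for almost all $p$, are isogenous.
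\end{itemize}
These results leave the following question open.

\begin{ques}
Exactly which pairs of elliptic curves over $K$ are $n$-Selmer companions over every finite extension of $K$?
\end{ques}

Theorem \ref{main} answers it for every $n$, with no restriction on Galois images or reduction types. The answer is that there must be an isomorphism $\lambda:E_1[n]\to E_2[n]$ with certain local properties. Both our theorem and that of \cite{MR} ask that the curves have the same primes of potentially multiplicative reduction, and that $\lambda$ respect the canonical subgroups there. The main differences are as follows.
\begin{center}
\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{|p{2.7cm}|p{3.7cm}|p{4.6cm}|}
\hline
 & sufficient, by \cite{MR} & necessary and sufficient\\
\hline\hline
$\lambda$ lifts to level $pn$ & required for $p=2,3$ & required for $p=2$ only\\
\hline
potentially good primes above $p\ge5$ & good reduction, and $\lambda$ extends to the group schemes & $\lambda$ extends to the group schemes over a field of good reduction\\
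\hline
the same, $p=3$ & as for $p\ge5$ & as for $p\ge 5$, and the differential of $\lambda$ is rational\\
\hline
the same, $p=2$ & not allowed & the Brauer class of $\lambda$ on the Kummer surface is unramified\\
\hline
\end{tabular}
\end{center}

The proof has a local half and a global half. In \S\ref{local} we determine when a given $\lambda$ identifies the local Kummer images of all twists over all extensions. In \S\S\ref{lifting}--\ref{proofsect} we construct such a $\lambda$ from nothing but the orders of the Selmer groups. For this we build cyclic extensions of degree $n$ over which a part of the $n$-Selmer group can be computed exactly. Its order counts the homomorphisms into $E_i[n]$ that satisfy given local conditions, and M\"obius inversion then produces an isomorphism.

We do not characterize companionship over the single field $K$; see \S\ref{remarks}.

\subsection*{Notation}
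Throughout, $n=p^k$ with $p$ prime and $k\ge1$. For a field $F$ we write $G_F$ for its absolute Galois group and $\Xset(F)=\Hom(G_F,\{\pm1\})$. The localization of a global cohomology class $x$ at a place $v$ is $x_v$. We use local Tate duality, Poitou--Tate duality and the Greenberg--Wiles formula as in \cite[Chapters VII and VIII]{NSW}.

\section{Elliptic curves over local fields}
\label{defs}

In this section $L$ is a local field of characteristic zero, $E_1$ and $E_2$ are elliptic curves over $L$, and $\lambda:E_1[n]\to E_2[n]$ is a $G_L$-isomorphism. For an elliptic curve $E$ over a local field $F$, let $W(E/F)$ be the image of the Kummer map $\kappa:E(F)\to H^1(F,E[n])$.

\begin{defn}
We call $\lambda$ {\em compatible} if $\lambda W(E_1^\chi/F)=W(E_2^\chi/F)$ for every finite extension $F/L$ and every $\chi\in\Xset(F)$.
\end{defn}

\begin{defn}
Suppose $E/L$ has potentially multiplicative reduction. As in \cite[\S2]{MR}, its {\em splitting character} is the $\psi\in\Xset(L)$ for which $E^\psi$ has split multiplicative reduction. Tate's uniformization $\tau:\bar L^\times/q^\Z\cong E(\bar L)$ is equivariant for the twisted action $\sigma*u=\sigma(u)^{\psi(\sigma)}$. The {\em canonical subgroup} of order $n$ is $\cC_{E/L}[n]=\tau(\bmu_n)\cong\bmu_n\otimes\psi$.
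\end{defn}

\begin{defn}
\label{integral}
Suppose $L$ is $p$-adic and both curves have good reduction over a finite Galois extension $L'/L$. Let $\cE_i$ be the N\'eron model of $E_i$ over $\cO_{L'}$ and $\omega_i$ its module of invariant differentials. We call $\lambda$ {\em integral} if it extends to an isomorphism of group schemes $\cE_1[n]\to\cE_2[n]$. In that case it induces an isomorphism of cotangent spaces
$$\lambda^*:\omega_2/n\omega_2\to\omega_1/n\omega_1.$$
We say that $\lambda$ has {\em rational differential} if $\lambda^*$ is the reduction of an $\cO_{L'}$-linear isomorphism $\omega_2\to\omega_1$ that commutes with $\Gal(L'/L)$.
\end{defn}

By faithful flatness neither property depends on $L'$, and both persist when $L$ is enlarged. If the differential is rational over an extension of $L$ of degree prime to $p$, then averaging the conjugates of a lift shows that it is rational over $L$. So rationality is automatic when good reduction is attained in degree prime to $p$, and in particular when $p\ge5$.

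\begin{defn}
\label{brauer}
Suppose that $p=2$, that $L$ is $2$-adic, and that $\lambda$ is the restriction of a $G_L$-isomorphism $\tl:E_1[2n]\to E_2[2n]$. Multiplication by $2n$ defines classes $\xi_i\in H^1(E_i,E_i[2n])$, and the Weil pairing gives $\tl\xi_1\cup\xi_2\in\Br(E_1\times E_2)$, as in \cite{SZ}. The blowup of $E_1\times E_2$ at its $2$-torsion is a finite flat double cover of the Kummer surface $Y$. Pulling back to the blowup and taking the corestriction, we obtain a class $\cB_\lambda\in\Br(Y)$. By \cite{CP}, $Y$ has a regular proper flat model $\cY$ over $\cO_L$. We say that $\cB_\lambda$ is {\em unramified} if it lies in $\Br(\cY)$.
\end{defn}

By purity this is one condition for each component of the special fiber of $\cY$. Proposition \ref{two} will show that it depends on neither $\cY$ nor $\tl$.

\begin{lem}
\label{samered}
Suppose $n\ge3$ and both curves have potentially good reduction. If $L$ is $p$-adic, suppose also that $\lambda$ is integral. Then $E_1$ has good reduction if and only if $E_2$ does.
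\end{lem}

\begin{proof}
If $L$ is not $p$-adic, then $E_i$ has good reduction exactly when $E_i[n]$ is unramified \cite[\S2]{ST}. Now let $L$ be $p$-adic. Inertia acts by automorphisms on the special fiber of $\cE_i$, and the action is trivial exactly when $E_i/L$ has good reduction (loc.\ cit.). The extension of $\lambda$ commutes with this action. An automorphism $g$ of an elliptic curve that is trivial on the kernel of $n$ is trivial, because $g-1$ is divisible by $n$ and has degree at most $4$.
\end{proof}

\section{Main theorem}

\begin{thm}
\label{main}
Let $E_1,E_2$ be elliptic curves over a number field $K$, and let $n=p^k$. Write $S_i$ for the set of primes at which $E_i$ has potentially multiplicative reduction. The following are equivalent.
\begin{enumerate}
\item[(a)] $E_1$ and $E_2$ are $n$-Selmer companions over every finite extension of $K$.
\item[(b)] $|\Sel_n(E_1^\chi/F)|=|\Sel_n(E_2^\chi/F)|$ for all finite $F/K$ and all $\chi\in\Xset(F)$.
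\item[(c)] Some $G_K$-isomorphism $\lambda:E_1[n]\to E_2[n]$ is compatible over $K_v$ for every place $v$.
\item[(d)] There is a $G_K$-isomorphism $\lambda:E_1[n]\to E_2[n]$ such that:
\begin{enumerate}
\item[(i)] if $p=2$, then $\lambda$ is the restriction of a $G_K$-isomorphism $E_1[2n]\to E_2[2n]$;
\item[(ii)] $S_1=S_2$;
\item[(iii)] at each $v\in S_1$ we have $\lambda\cC_{E_1/K_v}[n]=\cC_{E_2/K_v}[n]$, and if $n=2$ the two splitting characters are equal;
\item[(iv)] at each $v\mid p$ outside $S_1$,
\begin{itemize}
\item if $p\ge5$, then $\lambda$ is integral,
\item if $p=3$, then $\lambda$ is integral and has rational differential,
\item if $p=2$, then $\cB_\lambda$ is unramified.
\end{itemize}
\end{enumerate}
\end{enumerate}
The isomorphisms $\lambda$ in {\rm(c)} and in {\rm(d)} are the same, and each of them maps $\Sel_n(E_1^\chi/F)$ onto $\Sel_n(E_2^\chi/F)$ for all $F$ and $\chi$.
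\end{thm}

The proof is completed in \S\ref{proofsect}.

\begin{rem}
The hypotheses of \cite[Theorem 6.1]{MR} imply (d). For $p=3$, the congruence modulo $3^{k+1}$ assumed there is never needed. In \cite[Remark 3.3]{MR} it is removed only in the absence of Kodaira types II, IV, II$^*$ and IV$^*$.
\end{rem}

\begin{rem}
\label{remtwo}
For $p=2$, condition (iv) is less explicit than for odd $p$. Proposition \ref{sandwich} places it between two conditions on group schemes. It forces $\lambda$ to be integral. It holds if $\lambda$ lifts over $K_v$ to an integral isomorphism of level $8n$, and level $2n$ suffices when the reduction is good.
\end{rem}

When the ramification above $p$ is small, the group schemes can be dropped.

\begin{cor}
Suppose $p$ is odd, and that at each $v\mid p$ outside $S_1$ the curve $E_1$ has good reduction and $e(v/p)<p-1$. Then $E_1$ and $E_2$ are $p^k$-Selmer companions over every finite extension of $K$ if and only if $S_1=S_2$, the curve $E_2$ has good reduction at those $v$, and some $G_K$-isomorphism $E_1[p^k]\to E_2[p^k]$ respects the canonical subgroups at all primes of $S_1$.
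\end{cor}

\begin{proof}
For $e<p-1$, passage to the generic fiber is fully faithful on finite flat commutative group schemes of $p$-power order \cite[Corollaire 3.3.6]{Ray}. Now apply Theorem \ref{main} and Lemma \ref{samered}.
\end{proof}

\section{An example}

The condition on the differential is not a consequence of integrality, even over $\Q_3$.

\begin{exa}
Take $n=3$, and consider the plane cubics over $\Q_3$
$$E_1:y^2=x^3+9,\qquad E_2:(1+x)y^2=x^3-27x+9,$$
with origin $(0:1:0)$. The equations differ by $x(y^2+27)$, which defines the Hessian of $E_1$. So the curves have the same nine flexes, and the identity map on the flexes is a Galois isomorphism $\lambda:E_1[3]\to E_2[3]$.

Let $e^3=-9$ and $u^4=3e^2$, so that $\ord_3(e)=2/3$ and $\ord_3(u^2)=7/6$. Substitute $x=u^2X+e$, $y=u^3Y$ and divide by $u^6$. Both equations become integral, with the smooth reduction $Y^2=X^3+X$. Thus $\cE_1[3]$ and $\cE_2[3]$ both equal the closure of the flexes in the projective plane with these coordinates. Hence $\lambda$ is integral, and $\lambda^*$ takes $d(X/Y)$ to $d(X/Y)$.

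At the origin, $d(X/Y)$ equals $u\,d(x/y)$ on $E_1$ and $u(1+e)\,d(x/y)$ on $E_2$. No $a\in\Q_3$ satisfies $a(1+e)\equiv1\pmod 3$, so the differential is not rational. By Proposition \ref{three}, $\lambda$ is not compatible over $\Q_3$, although it becomes compatible over any field of good reduction.
\end{exa}

\section{Elliptic curves over local fields, continued}
\label{local}

We keep the notation of \S\ref{defs}. For finite $F/L$, we use $\lambda$ to view both groups $W_i(F):=W(E_i/F)$ inside $H^1(F,E_2[n])$.

\subsection{The obstruction}
The Tate pairing $\langle\ ,\ \rangle$ on $H^1(F,E_2[n])$ is perfect and symmetric. Each $W_i(F)$ is its own orthogonal complement, since $\lambda$ multiplies the Weil pairing by a unit. So $W_1(F)=W_2(F)$ as soon as one contains the other, or they are orthogonal. Equality therefore amounts to the vanishing of the homomorphism
$$o:E_1(F)\to H^1(F,E_2),\qquad nP'\mapsto[\sigma\mapsto\lambda(\sigma P'-P')].$$
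Restriction and corestriction show that
\begin{equation}
\label{descent}
\text{if $o$ vanishes over $F'\supset F$, then $[F':F]\,o=0$ over $F$.}
\end{equation}
Thus in proving compatibility we may make extensions of degree prime to $p$, and for odd $p$ we may ignore twists. All the sufficient conditions below persist under extension and twisting, so it will be enough to deduce from them that $o=0$ over $L$.

Suppose $p=2$, and extend $\lambda$ to an isomorphism of groups $\tl:E_1[2n]\to E_2[2n]$. Then
$$\sigma\tl\sigma^{-1}-\tl=c_\sigma\circ[n],\qquad c_\sigma\in\Hom(E_1[2],E_2[2]).$$
The cocycle $c$ is unchanged by twisting both curves. Changing $\tl$ changes $c$ by an arbitrary coboundary, so $c$ is a coboundary exactly when $\tl$ can be chosen equivariant. We then say that $\lambda$ {\em lifts}. If $T=nT'\in E_1(F)[2]$, then $\lambda(\sigma T'-T')=(\sigma-1)\tl T'-c_\sigma(T)$, and hence
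\begin{equation}
\label{otors}
o(T)=[\sigma\mapsto c_\sigma(T)].
\end{equation}

\subsection{Potentially good reduction away from $p$}
Let $E^0(F)$ be the group of points on the identity component of the N\'eron model, and put $W_i^0(F)=\kappa(E_i^0(F))$. By Lang's theorem, the norm map on $E^0$ is surjective in unramified extensions. The next lemma holds in every residue characteristic.

\begin{lem}
\label{component}
Suppose $p=3$ and both curves have potentially good reduction. If $W_1^0(F)\subset W_2(F)$ and $W_2^0(F)\subset W_1(F)$ for all finite unramified $F/L$, then $W_1(L)=W_2(L)$.
\end{lem}

\begin{proof}
Suppose not. The $3$-part of each geometric component group has order at most $3$. So $W_1^0(L)=W_2^0(L)=W_1(L)\cap W_2(L)$ has index $3$ in each $W_i(L)$. Choose $x_i\in W_i(L)-W_i^0(L)$. Then $\langle x_1,x_2\rangle$ has order $3$.

Let $L_j/L$ be unramified of degree $3^j$. The group $W_i(L_j)/W_i^0(L_j)$ has order $3$ and is generated by $\res\,x_i$. For $j\ge1$ we have $\langle\res\,x_1,\res\,x_2\rangle=0$, so $W_1(L_j)=W_2(L_j)$. Hence for all $j\ge 0$ the group $W^0(L_j):=W_i^0(L_j)=\cores\,W_i(L_{j+1})$ is independent of $i$.

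The group $H_j=W^0(L_j)^\perp/W^0(L_j)$ has order $9$ and carries a perfect pairing. It is killed by $3$, because every element of order $3$ in $H^1(L_j,E_2)$ comes from $H^1(L_j,E_2[3])$. If $\phi$ generates $\Gal(L_1/L)$, then $\res\circ\cores=(\phi-1)^2=0$ on the $\F_3$-plane $H_1$.

For a suitable sign, $x=x_1\pm x_2$ spans the kernel of $\res:H_0\to H_1$. By adjointness $x^\perp=\cores\,H_1$, and this line lies in that kernel. So $\langle x,x\rangle=0$. But $\langle x,x\rangle=\pm2\langle x_1,x_2\rangle\ne0$.
\end{proof}

\begin{prop}
\label{away}
Suppose that $L$ is archimedean, or that its residue characteristic is not $p$ and both curves have potentially good reduction. If $p=2$, suppose that $\lambda$ lifts. Then $\lambda$ is compatible.
\end{prop}

\begin{proof}
For $p\ne3$ we follow \cite[\S\S5--6]{MR}. If $L$ is archimedean, then $E_1(L)/nE_1(L)$ is generated by $E_1(L)[2]$. It vanishes for odd $p$, and for $p=2$ we use \eqref{otors} with $c=0$.

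Let $L$ be nonarchimedean. By Lemma \ref{samered}, applied to $\tl$ if $p=2$, the two reductions are both good or both additive. If they are good, both $W_i(L)$ equal the unramified subgroup. If they are additive, then $E_i^0(L)$ is uniquely $p$-divisible, and the $p$-part of the component group is killed by $p$ and is trivial for $p\ge5$. So $W_i(L)=0$ for $p\ge5$, and Lemma \ref{component} applies for $p=3$. For $p=2$, the group $E_1(L)/nE_1(L)$ is again generated by $E_1(L)[2]$.
\end{proof}

\subsection{Potentially multiplicative reduction}

\begin{prop}
\label{mult}
Suppose $E_1$ has potentially multiplicative reduction. If $p=2$, suppose that $\lambda$ lifts. Then $\lambda$ is compatible if and only if $E_2$ has potentially multiplicative reduction, $\lambda\cC_{E_1/L}[n]=\cC_{E_2/L}[n]$, and the splitting characters are equal. For $n>2$ the last condition follows from the others.
\end{prop}

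\begin{proof}
Write $\cC_i,\tau_i,q_i,\psi_i$ for the objects attached to $E_i$. The last assertion holds because $\cC_i[n]\cong\bmu_n\otimes\psi_i$. When $E_i/F$ has split multiplicative reduction, $W_i(F)$ is the image of $H^1(F,\cC_i[n])$, by Kummer theory.

\medskip\noindent{\em Necessity.}
Choose $F$ over which the $n$-torsion is rational and each curve has good or split multiplicative reduction. Then $W_1(F)=\Hom(G_F,\lambda\cC_1[n])$. If $E_2/F$ had good reduction, $W_2(F)$ would contain every unramified homomorphism, by Lang's theorem. So $E_2/F$ has multiplicative reduction, and $\lambda\cC_1[n]=\cC_2[n]$.

Suppose $n=2$ and $\psi_1\ne\psi_2$. After twisting, $\psi_1=1$. Take a quadratic extension $F/L$ over which $\psi_2$ is still nontrivial, cutting out $F'/F$. The Hilbert symbol of $q_2$ and $\psi_2$ becomes trivial over $F$, so $q_2=N_{F'/F}(w)$ for some $w$, and $\tau_2(w)\in E_2(F)$. If $\psi_2(\sigma)=-1$, then $(\sigma*\sqrt w)/\sqrt w$ is a square root of $q_2^{-1}$. So $\kappa(\tau_2(w))$ has nonzero image in $\Hom(G_F,E_2[2]/\cC_2[2])$, and it does not lie in $W_1(F)$.

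\medskip\noindent{\em Sufficiency.}
For odd $p$, \eqref{descent} reduces us to the split case, which is clear. Let $p=2$. We first find an equivariant $\tl$ with $\tl\cC_1[2n]=\cC_2[2n]$. Start with any group isomorphism $\tl$ with this property that extends $\lambda$, and identify $E_1[2]$ with $E_2[2]$. As $\psi_1=\psi_2$, the map $\tl$ is equivariant on $\cC_1[2n]$ and on $E_1[2n]/\cC_1[2n]$. So $c_\sigma\in\{0,\nu\}$, where $\nu$ has kernel and image $\cC_1[2]$. Each $\sigma$ acts on $E_1[2]$ as $1$ or $1+\nu$, and $c$ is a coboundary. So either $c=0$, or $c_\sigma=\nu$ exactly when $\sigma$ acts as $1+\nu$. In the second case $c$ is the coboundary of a projection $e$ onto $\cC_1[2]$, and we replace $\tl$ by $\tl-e\circ[n]$.

Now choose an integer $a$ with $\tl\tau_1(\zeta)=\tau_2(\zeta^a)$ for $\zeta\in\bmu_{2n}$. Let $P=\tau_1(w)\in E_1(L)$. We can write $P=\tau_1(u)+T$ with $T\in E_1[2]$ and $\sigma*u=\pm u$ for all $\sigma$. Indeed, if $\psi_1=1$ take $u=w\in L^\times$. Otherwise $2\,\ord(w)\in\ord(q_1)\Z$, and we divide $w$ by a power of $\sqrt{q_1}$ to obtain a unit $u$. Choose $u'$ and $T'$ with $u'^n=u$ and $nT'=T$, and put $P'=\tau_1(u')+T'$. Since $(\sigma*u')/u'\in\bmu_{2n}$, the cocycle $\lambda(\sigma P'-P')$ is the coboundary of $\tau_2(u'^a)+\tl T'$. Thus $o(P)=0$.
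\end{proof}

\subsection{Potentially good reduction above $p$}
For the rest of this section, $L$ is $p$-adic and both curves have potentially good reduction.

We use two facts about a finite flat commutative group scheme $\cG$ over $\cO=\cO_L$, with discriminant ideal $\mathfrak d_\cG$. The flat cohomology group $H^1(\cO,\cG)$ injects into $H^1(L,\cG)$, and
\begin{equation}
\label{euler}
|H^1(\cO,\cG)|=|\cG(L)|\cdot[\cO:\mathfrak d_\cG]^{1/|\cG|}.
\end{equation}
The formula is due to Mazur and Roberts \cite{MRob}; see also \cite[\S III.1]{Milne}. For related results in the language of Brauer groups, see \cite[\S6]{ANP}.

\begin{prop}
\label{good}
If both curves have good reduction, then $W_1(L)=W_2(L)$ if and only if $\lambda$ is integral. In general a compatible $\lambda$ is integral, and for $p\ge5$ the converse holds.
\end{prop}

\begin{proof}
With good reduction, $W_i(L)=H^1(\cO,\cG_i)$ for $\cG_i=\cE_i[n]$, by \cite[Proposition 5.8]{MR}. So integrality gives $W_1(L)=W_2(L)$.

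Conversely, assume this equality, and let $\cG\subset\cG_1\times\cG_2$ be the closure of the graph of $\lambda$. For $w\in H^1(\cO,\cG_1)$, the pair $(w,\lambda w)$ lies in $H^1(\cO,\cG_1\times\cG_2)$. Its image in $H^1(\cO,(\cG_1\times\cG_2)/\cG)$ vanishes over $L$, hence vanishes. So it comes from $H^1(\cO,\cG)$, and $|H^1(\cO,\cG)|\ge|H^1(\cO,\cG_i)|$. The coordinate ring of $\cG_i$ has finite index in that of $\cG$, and \eqref{euler} forces this index to be $1$. So both projections $\cG\to\cG_i$ are isomorphisms.

The other assertions follow from \eqref{descent}, since both curves have good reduction over $L(E_1[12],E_2[12])$, whose degree has no prime factor greater than $3$.
\end{proof}

\subsection{Wild reduction above $3$}
Let $p=3$. Suppose $E/L$ has bad reduction, and good reduction over a ramified cyclic cubic extension $L'$. Let $\sigma$ generate $\Gal(L'/L)$, let $v$ be the normalized valuation of $L'$, and let $\varpi$ be a uniformizer. Put $t=v(\sigma\varpi/\varpi-1)\ge1$ and $\rho=t/2$. Recall from \cite[IV, \S2]{Serre} that
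\begin{itemize}
\item $v(\sigma Z-Z)\ge v(Z)+t$, with equality exactly when $3\nmid v(Z)$;
\item $v(3)\ge2t$, with equality exactly when $3\mid t$.
\end{itemize}

Choose an equation $y^2=f(x)$ with good reduction over $\cO_{L'}$. Then $z=x/y$ is an odd parameter on the formal group. For $Q$ in the kernel of reduction put $v(Q)=v(z(Q))$. Choose $c\in L'^\times$ such that the cotangent vector $dz/c$ at the origin is defined over $L$.

The conjugate coordinates satisfy $x=u^{-2}x^\sigma+r'$ and $y=u^{-3}y^\sigma$, where $u=c/\sigma c\equiv1\pmod\varpi$ and $r'\in\cO_{L'}$. So $\sigma$ acts on the special fiber by $(x,y)\mapsto(x+r',y)$. This action is nontrivial, because $E/L$ has bad reduction. Hence $r=u^3r'$ is a unit, and the origin is the only fixed point. From $z=uz^\sigma+r/y^\sigma$ we get, for $Q$ in the kernel of reduction and $Z=z(Q)$,
\begin{equation}
\label{action}
z(\sigma Q-Q)=\bigl(\delta Z+r\,\sigma(Z)^3+O(Z^5)\bigr)\bigl(1+O(Z^2)\bigr),\qquad \delta Z:=c\,(\sigma-1)(Z/c).
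\end{equation}
Here $v(\delta Z)\ge v(Z)+t$, with equality exactly when $v(Z)\not\equiv v(c)\pmod3$.

\begin{lem}
\label{wild}
\begin{enumerate}
\item[(i)] Every $P\in E^0(L)$ lies in the kernel of reduction over $L'$, and $v(P)>\rho$.
\item[(ii)] If $R\in E(L')$ has norm zero and $v(R)>3\rho$, then $R=\sigma Q-Q$ for some $Q\in E(L')$ with $v(Q)\ge v(R)-t$.
\item[(iii)] If $a\in L$ and $i=v(ca)>\rho$, then there is $P\in E(L)$ with $v(z(P)-ca)\ge3i-t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A point $P\in E(L)$ reduces to the origin, and $v(P)\ge\rho$ by \eqref{action}. If $\rho$ is an integer, \eqref{action} also shows that the homomorphism $P\mapsto z(P)/\varpi^\rho\bmod\varpi$ takes values among the roots of a cubic polynomial. The same holds over the unramified cubic extension of $L$, whose Galois group must act trivially on the image. So the homomorphism kills norms from that extension, and these include $E^0(L)$.

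(ii) If $v(Q)=j>\rho$, then $v(\sigma Q-Q)\ge j+t$ by \eqref{action}, with equality exactly when $j\not\equiv v(c)\pmod 3$. Let $\mu=v(R)$, and suppose $\mu-t\equiv v(c)$. Both $(\sigma-1)^2R$ and $3\sigma R$ have valuation at least $\mu+2t$. Equality holds for the first exactly when $3\nmid t$, and for the second exactly when $3\mid t$. This is impossible, since their sum is the norm of $R$. So $\mu-t\not\equiv v(c)$. Take $Q$ with $v(Q)=\mu-t$, and scale $z(Q)$ by a unit of $L$ so that $\sigma Q-Q$ has the same leading term as $R$. Subtract and repeat. The process converges.

(iii) If $z(Q)=ca$, then $\delta(ca)=0$ and $v(\sigma Q-Q)=3i$. By (ii) there is $Q'$ with $v(Q')\ge3i-t$ such that $Q-Q'$ is fixed by $\sigma$.
\end{proof}

\begin{prop}
\label{three}
For $p=3$, $\lambda$ is compatible if and only if it is integral and has rational differential.
\end{prop}

\begin{proof}
By Proposition \ref{good} we may assume that $\lambda$ is integral. Neither side of the equivalence changes in an extension of degree prime to $3$, so we may assume that $L'=L(E_1[4])$ has degree $1$ or $3$ over $L$. Both curves have good reduction over $L'$, by Lemma \ref{samered}. If one has good reduction over $L$, so does the other, and both sides hold. Otherwise both curves are as above, with parameters $z_i$ and constants $c_i,r_i$.

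As in the theory of visibility \cite{CM}, let $A$ be the quotient of $E_1\times E_2$ by the graph of $-\lambda$. There is an exact sequence $0\to E_2\to A\to E_1\to0$ whose connecting map is $o$. Since $\lambda$ is integral, it extends to an exact sequence of abelian schemes $0\to\cE_2\to\cA\to\cE_1\to0$ over $\cO_{L'}$. The invariant differentials of $\cA$ are the pairs $(\eta_1,\eta_2)\in\omega_1\oplus\omega_2$ with $\eta_1\equiv\lambda^*\eta_2\pmod n$. So $\lambda$ has rational differential exactly when $\Lie\,\cA\to\Lie\,\cE_1$ has a $\sigma$-equivariant splitting.

Any splitting is the derivative of a section $s$ of the map of formal schemes $\hat\cA\to\hat\cE_1$ with $s(0)=0$. Replacing $s(P)$ by $\frac12(s(P)-s(-P))$, we may assume that $s$ is odd. Then $s^\sigma-s:\hat\cE_1\to\hat\cE_2$ is given by an integral power series $\beta Z+O(Z^3)$, and $\beta=0$ exactly when the splitting is equivariant. For $P\in E_1(L)$ put $R=\sigma s(P)-s(P)$. Then $R$ has norm zero, and
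\begin{equation}
\label{R}
z_2(R)=\beta z_1(P)+O(z_1(P)^3),\qquad o(P)=0\iff R\in(\sigma-1)E_2(L').
\end{equation}

\medskip\noindent{\em Sufficiency.}
Take $\beta=0$. Lemma \ref{wild}(i,ii) and \eqref{R} give $W_1^0(L)\subset W_2(L)$. The same argument applies to $\lambda^{-1}$, and over unramified extensions. Now use Lemma \ref{component}.

\medskip\noindent{\em Necessity.}
Suppose the differential is not rational, and take any $s$ as above. In $L$-rational bases, its derivative differs from an $L$-rational splitting of $\Lie\,A\to\Lie\,E_1$ by a scalar $b\in L'$, and $\beta=(c_2/c_1)(\sigma b-b)$. We are free to add any element of $L$ to $b$. For every such choice $v(bc_2/c_1)<0$, because no rational splitting preserves the lattices. If we maximize $v(b)$, then $3\nmid v(b)$. Hence $0\le v(\beta)<t$.

Let $F/L$ be totally ramified of degree $20$, and $F'=FL'$. We will show that $o\ne0$ over $F$. From now on $v,\varpi,t,\rho$ refer to $F'/F$. Then $\rho\ge10$ is an integer and $v(\beta)\le t-20$.

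Let $a\in F^\times$ be such that $\mu=v(\beta c_1a)$ lies in $[3\rho-9,3\rho)$. Then $i=v(c_1a)\ge\rho+11$. Take $P\in E_1(F)$ as in Lemma \ref{wild}(iii). Since $2i-t>9$ and $3i>3\rho$, formula \eqref{R} gives
$$z_2(R)\equiv\beta c_1a\pmod{\varpi^{3\rho}}.$$
Suppose $R=\sigma Q-Q$ with $Q\in E_2(F')$. Then $Q$ reduces to the origin. Put $Z=z_2(Q)$ and $j=v(Z)$. By \eqref{action} we have $j<\rho$ and $\mu=3j$. If $3\nmid v(\beta c_1)$ this is already a contradiction, since $3\mid v(a)$.

If $3\mid v(\beta c_1)$, choose $a$ so that $j=\mu/3\in\{\rho-1,\rho-2,\rho-3\}$ satisfies $j\not\equiv v(c_2)$ and $j\not\equiv-t\pmod3$. As $5j\ge3\rho$, formula \eqref{action} gives
\begin{equation}
\label{cube}
\delta Z/r_2\equiv(\beta c_1/r_2)\,a-\sigma(Z)^3\pmod{\varpi^{3\rho}}.
\end{equation}
Both $\beta c_1/r_2$ and $a$ lie in $(F'^\times)^3(1+\varpi^{20}\cO_{F'})$. Indeed, the first is an element of $L'$ with valuation divisible by $3$, hence a cube times a principal unit of $L'$. For the second, expand $a$ with Teichm\"uller coefficients in the uniformizer $N_{F'/F}\varpi=\varpi^3(1+O(\varpi^t))$, and use $v(3)\ge t\ge20$. A difference of cubes is a cube to the required precision, so the right side of \eqref{cube} is congruent to a cube modulo $\varpi^{3\rho}$. But the left side has valuation $j+t$, which is less than $3\rho$ and prime to $3$. So $o(P)\ne0$.
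\end{proof}

\subsection{Potentially good reduction above $2$}
We use a theorem of Saito and Sato \cite[Theorem 1.1.3(1)]{SS}: if $Y$ is a smooth proper geometrically integral surface over a $p$-adic field with regular proper flat model $\cY$, then a class in $\Br(Y)$ vanishes at all closed points of $Y$ if and only if it lies in $\Br(\cY)$. (Their purity hypothesis holds in dimension $3$ by a theorem of Gabber, as they note.)

\begin{prop}
\label{two}
Suppose $p=2$ and $\lambda$ lifts. Then $\lambda$ is compatible if and only if $\cB_\lambda$ is unramified.
\end{prop}

\begin{proof}
A point $y\in Y(F)$ off the exceptional curves amounts to a character $\chi\in\Xset(F)$ and a point $\pm(P_1,P_2)$ of $E_1^\chi(F)\times E_2^\chi(F)$ not killed by $2$. The fiber of the double cover above $y$ is the quadratic algebra of $\chi$. Writing $\kappa'$ for the Kummer maps of level $2n$, we obtain
$$\cB_\lambda(y)=\cores\,\res\,(\tl\kappa'P_1\cup\kappa'P_2)=2\,(\tl\kappa'P_1\cup\kappa'P_2)=\lambda\kappa P_1\cup\kappa P_2.$$
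The points not killed by $2$ generate $E_1^\chi(F)$. So $\lambda$ is compatible exactly when $\cB_\lambda$ vanishes at all such $y$, for all $F$. These points are dense in $Y(F)$ and evaluation is locally constant, so the theorem of Saito and Sato applies.
\end{proof}

\begin{prop}
\label{sandwich}
Let $p=2$. A compatible $\lambda$ is integral. Conversely, $\lambda$ is compatible if it is the restriction of an integral $G_L$-isomorphism $\lambda':E_1[dn]\to E_2[dn]$, where $d=2$ if the curves have good reduction and $d=8$ in general.
\end{prop}

\begin{proof}
The first assertion is part of Proposition \ref{good}. For the second, the obstructions for $\lambda$ and $\lambda'$ satisfy $o=do'$. By \cite[\S2]{ST}, $E_1^\chi/F$ acquires good reduction over an extension of degree dividing $24$, and dividing $2$ if $E_1$ has good reduction. So does $E_2^\chi$ over the same extension, by Lemma \ref{samered}, and $o'$ vanishes there. Since $o'$ has $2$-power order, \eqref{descent} gives $do'=0$.
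\end{proof}

\section{Lifting cohomology classes}
\label{lifting}

Let $K$ be a number field. We will lift a cohomology class to a suitable cyclic extension while prescribing all of its local components at finitely many places. For $E[n]$ itself, self-duality puts constraints on such lifts. We avoid them by working with modules that have no constituent in common with their duals.

\subsection{Positive and negative modules}
Fix a prime $\ell\equiv-1\pmod{4p}$. Then $\ell\nmid|\GL_2(\Z/n\Z)|$, and $-\ell$ is a square in $\Z_p$. So the $\ell$-th cyclotomic polynomial factors in $\Z_p[T]$ as $f^+f^-$, where the roots of $f^+$ (resp.\ $f^-$) are the $\zeta_\ell^a$ with $a$ a square (resp.\ a nonsquare) modulo $\ell$. The roots of $f^-$ are the inverses of those of $f^+$, and $T-1,f^+,f^-$ are pairwise coprime modulo $p$.

Fix a cyclic extension $D/K$ of degree $\ell$ in which the primes above $p$ split. Let $\Omega'$ be the compositum of all finite Galois extensions of $K$ of degree prime to $\ell$, and let $\Omega=D\Omega'$. Then $\Gal(\Omega/K)=\langle\sigma\rangle\times\Gal(\Omega'/K)$, where $\sigma$ has order $\ell$ and fixes $\bmu_n$.

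\begin{defn}
A finite $\Gal(\Omega/K)$-module $N$ killed by $n$ is {\em positive} if it is killed by $f^+(\sigma)$, and {\em negative} if it is killed by $f^-(\sigma)$. The duality $N\mapsto N^*=\Hom(N,\bmu_n)$ exchanges the two kinds. Borrowing a term from \cite{MRL}, we call a prime of $K$ {\em silent} if it does not split in $D$.
\end{defn}

\begin{lem}
\label{basic}
Let $N$ be positive or negative.
\begin{enumerate}
\item[(i)] $H^0(K,N)=0$. If $K'\subset\Omega$ is a finite Galois extension of $K$ that contains $D$ and splits $N$, then restriction identifies $H^1(K,N)$ with the group of $G_K$-equivariant homomorphisms $G_{K'}\to N$.
\item[(ii)] If $v$ is silent, then $H^j(K_v,N)=0$ for all $j$.
\item[(iii)] For every finite set of places $\Sigma$, the map $H^1(K,N)\to\bigoplus_{v\in\Sigma}H^1(K_v,N)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\sigma$ is central and $\sigma-1$ is invertible on $N$. So $H^j(K'/K,N)=0$ for all $j$, which gives (i). The decomposition group of a silent prime contains $\sigma$, so $H^0(K_v,N)=H^0(K_v,N^*)=0$. Local duality and the Euler characteristic formula give (ii). By (i) and the Chebotarev theorem, a class in $H^1(K,N^*)$ that is locally trivial outside $\Sigma$ is zero. This gives (iii), by Poitou--Tate duality.
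\end{proof}

Call $y\in H^1(K,N)$ {\em full} if the homomorphism in (i) is surjective. Equivalently, $y$ has nonzero image in the cohomology of every nonzero quotient of $N$.

Now fix a finite Galois extension $K'/K$ with $D(\bmu_n)\subset K'\subset\Omega$. Let $S$ be a finite set of places that split in $D$, containing the places above $p\infty$ and the non-silent primes that ramify in $K'$. Write $H^1_S(N)$ for the group of classes that are unramified at all non-silent primes outside $S$.

\begin{defn}
The set $S$ is {\em large} if it has a subset $S'$ of primes split completely in $K'$ such that $H^1_S(A)\to\bigoplus_{v\in S'}H^1(K_v,A)$ is injective for every simple negative $\Gal(K'/K)$-module $A$.

A homomorphism $\theta$ from $G_K$ to a finite abelian $p$-group is {\em admissible} if it is locally trivial at $S$ and ramified only at silent primes. A module is {\em admissible} if it is positive and $G_{K'}\cap\ker\theta$ acts trivially on it for some admissible $\theta$.
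\end{defn}

Every $S$ is contained in a large one. Indeed, for each of the finitely many nonzero classes in the groups $H^1_S(A)$, add to $S$ a prime split in $K'$ at which that class is nontrivial.

By Lemma \ref{basic}(ii), if $N$ is admissible or dual to an admissible module, then $H^1_S(N)=H^1(G_{K,S\cup T},N)$ for every finite set $T$ of silent primes containing those at which $N$ is ramified. For the rest of this section $S$ is large, and $V(N)=\bigoplus_{v\in S}H^1(K_v,N)$.

\begin{lem}
\label{large}
Let $N$ be admissible.
\begin{enumerate}
\item[(i)] $|H^1_S(N)|=\prod_{v\in S}|H^1(K_v,N)|/|H^0(K_v,N)|$.
\item[(ii)] If $B$ is a quotient of $N$, then a class in $H^1_S(B)$ that lifts to $N$ locally at every $v\in S$ lifts to $H^1_S(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
A normal $p$-subgroup acts trivially on a simple module of characteristic $p$. So the constituents of $N^*$ are negative $\Gal(K'/K)$-modules. For $v\in S'$ the group $G_{K_v}$ acts trivially on $N^*$, so $H^1(K_v,\cdot)$ is left exact on subquotients of $N^*$. By induction on the length, $H^1_S(N^*)\to\bigoplus_{v\in S'}H^1(K_v,N^*)$ is injective. Now (i) is the Greenberg--Wiles formula.

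Let $J=\ker(N\to B)$. The same injectivity for $J^*$ shows, by Poitou--Tate duality, that $H^2(G_{K,S\cup T},J)$ injects into $\bigoplus_{v\in S}H^2(K_v,J)$. This gives (ii).
\end{proof}

\subsection{Lifting to first order}
Put $C=\Z/n\Z$. For an abelian group $N$ and a finite abelian group $\Pi$, write $N[\Pi]=N\otimes\Z[\Pi]$. The {\em augmentation} of $\sum u_\pi[\pi]$ is $\sum u_\pi$, and its {\em translates} are its products with the elements $[\pi]$. Given an admissible module $N$ and an admissible $\theta:G_K\to\Pi$, we make $N[\Pi]$ an admissible module by $g(u[\pi])=gu\,[\pi+\theta(g)]$. Then $H^1(K_v,N[\Pi])=H^1(K_v,N)[\Pi]$ for $v\in S$.

\begin{prop}
\label{first}
Let $N$ be admissible, let $y\in H^1_S(N)$ be full, and let $a\in V(N)$. There are an admissible $\theta:G_K\to C$ and a full class $\tilde y\in H^1_S(N[C])$ with augmentation $y$ such that, for each $v\in S$, some translate $\sum_cy_{v,c}[c]$ of $\tilde y_v$ satisfies $\sum_cc\,y_{v,c}=a_v$.
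\end{prop}

\begin{proof}
Represent $y$ by a cocycle. Let $N_y=N\oplus C$, with the action $g(u,c)=(gu+c\,y(g),c)$. Its dual sits in an exact sequence $0\to\bmu_n\to N_y^*\to N^*\to0$. Fix a prime $\q$ that is inert in $D$, split in $K(\bmu_n)$, and unramified for $N$.

\medskip\noindent{\em Step 1: if $\gamma\in H^1(K,N_y^*)$ is locally trivial at almost all silent primes, then $\gamma$ comes from $H^1(K,\bmu_n)$, and $\gamma_\q=0$.}
Put $K_1=K'(N)$. Let $K_2/K_1$ be cut out by $y$, and let $K_3/K_2$ be cut out by $\gamma$. These fields are Galois over $K$, and $\gamma$ embeds $\Gal(K_3/K_2)$ equivariantly in $N_y^*$. Let $z\in H^1(K,N^*)$ be the image of $\gamma$, and choose $s\in\Gal(K_3/K)$ of order $\ell$. It acts nontrivially on $D$.

For $h\in\Gal(K_3/K_2)$ and $h'\in\Gal(K_3/K_1)$, the commutator $g=h'hh'^{-1}h^{-1}$ lies in $\Gal(K_3/K_2)$ and satisfies
$$\gamma(g)=(h'-1)\gamma(h)=\langle z(h),y(h')\rangle^{-1}\in\bmu_n.$$
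Since $s$ fixes $\bmu_n$, it commutes with $g$. The orders of $g$ and $s$ are coprime, so $g\in\langle gs\rangle$. This cyclic group is a decomposition group for infinitely many silent primes, so $\gamma$ is a coboundary on it. As $g$ acts trivially on $N_y^*$, we conclude that $\gamma(g)$ is trivial.

Because $y$ is full, it follows that $z(h)=0$ for all $h$. Thus $z|_{G_{K_1}}$ factors through an equivariant map $N\to N^*$. Such a map is zero, so $z=0$ by Lemma \ref{basic}(i).

So $\gamma$ comes from a class $\gamma'\in H^1(K,\bmu_n)$. By Lemma \ref{basic}(ii), $\gamma'$ is locally trivial at almost all silent primes. The extension of $K(\bmu_n)$ that it cuts out is linearly disjoint from $D$ over $K$, so it is trivial by the Chebotarev theorem. Hence $\gamma'_\q=0$.

\medskip\noindent{\em Step 2: construction of $\theta$.}
For $v\in S$ let $\xi_v\in H^1(K_v,N_y)$ be the image of $-a_v$. Let $\xi_\q\in H^1(K_\q,N_y)=H^1(K_\q,C)$ be a totally ramified character of order $n$. Let $T\not\ni\q$ be a finite set of silent primes containing those at which $N_y$ is ramified, and put $G=G_{K,S\cup\{\q\}\cup T}$.

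By Poitou--Tate duality, these local classes come from a class $\xi\in H^1(G,N_y)$ provided they are orthogonal to every $\gamma\in H^1(G,N_y^*)$ that is locally trivial at $T$. Such $\gamma$ form a finite group, which shrinks as $T$ grows. So for large $T$ they all satisfy the hypothesis of Step 1. They are then orthogonal to our classes, since $\bmu_n\subset N_y^*$ annihilates $N$.

Write the cocycle $\xi$ as $(b,\theta)$. Then $\theta:G_K\to C$ is admissible and totally ramified at $\q$, and
$$b(gh)=b(g)+gb(h)+\theta(h)y(g).$$
For $v\in S$, the restriction of $b$ to $G_{K_v}$ is a cocycle of class $-a_v+c_vy_v$ for some $c_v\in C$.

\medskip\noindent{\em Step 3: construction of $\tilde y$.}
The map $\sum u_c[c]\mapsto(\sum u_c,\sum cu_c)$ is a surjection of $N[C]$ onto $B=N\oplus N$, where $g(u,w)=(gu,gw+\theta(g)gu)$. The identity above shows that $(y,\theta y-b)$ is a cocycle with values in $B$. Its class at $v\in S$ is $(y_v,a_v-c_vy_v)$, which lifts to $H^1(K_v,N)[C]$. By Lemma \ref{large}(ii) it lifts to some $\tilde y\in H^1_S(N[C])$, and the translate $[c_v]\tilde y_v$ has the required property.

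Finally, an element of inertia at $\q$ acts on $N[C]$ as $[1]$. This operator is central and of $p$-power order, so it acts trivially on every simple quotient of $N[C]$. Every simple quotient therefore factors through $N$, and $\tilde y$ is full.
\end{proof}

\subsection{Lifting to all orders}
The higher-order terms of a lift depend polynomially on the character, so they can be controlled by taking repeated differences. The use of differences over cubes of characters to control higher Selmer groups goes back to Smith \cite{Smith}. The inequality below is the usual one for Gowers norms \cite{Gowers}.

\begin{prop}
\label{lift}
Let $N$ be admissible and let $y\in H^1_S(N)$ be full. Let $\Xi\in V(N)[C]$ have augmentation $(y_v)_{v\in S}$. Then there are an admissible $\theta:G_K\to C$ and a class $\tilde y\in H^1_S(N[C])$ with augmentation $y$ such that $\tilde y_v$ is a translate of $\Xi_v$ for every $v\in S$.
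\end{prop}

\begin{proof}
Write $V=V(N)$, and let $d$ be a large integer. We apply Proposition \ref{first} repeatedly. At each stage we have a group $\Pi$, an admissible $\theta_\Pi:G_K\to\Pi$, a full class $y_\Pi\in H^1_S(N[\Pi])$ with augmentation $y$, and an element $\Theta=\sum\Theta_\pi[\pi]\in V[\Pi]$ whose $v$-component is a translate $[g_v]y_{\Pi,v}$. Applying the proposition to $N[\Pi]$ replaces $\Pi$ by $\Pi\times C$, and the new $\Theta$ pushes forward to the old one.

Do this $d$ times with $a=0$, reaching $\Pi_0=C^d$. Then do it once for each pair $(u,\pi_0)\in V\times\Pi_0$, with $a_v=u_v[\pi_0-g_v]$. Let $\Pi$ and $\Theta$ be the final result, and put $U=\Hom(\Pi,C)$. For each $(u,\pi_0)$, the corresponding coordinate $\eta\in U$ satisfies
\begin{equation}
\label{moment}
\sum_{\pi\in\Pi}h(\pi)\eta(\pi)\Theta_\pi=h(\pi_0)u
\end{equation}
for every function $h:\Pi\to C$ that factors through the projection to $\Pi_0$.

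It is enough to find $\eta\in U$ with $\eta_*\Theta=\Xi$, for then $\theta=\eta\circ\theta_\Pi$ and $\tilde y=\eta_*y_\Pi$ will do. The difference $\eta_*\Theta-\Xi$ lies in the augmentation kernel of $V[C]$. The characters of that kernel are given by the functions $f:C\to\Hom(V,\Q/\Z)$ modulo constants, and their number does not depend on $d$. Put
$$P_f(\eta)=\sum_\pi f(\eta(\pi))(\Theta_\pi).$$
Write $e(x)=\exp(2\pi ix)$, and let $\Av$ denote an average. By Fourier inversion it suffices to show that $\Av_{\eta\in U}\,e(P_f(\eta))\to0$ as $d\to\infty$, for each nonconstant $f$.

Let $\nabla_cf(x)=f(x+c)-f(x)$. The operator $\nabla_1$ is nilpotent, because $C$ and $V$ are $p$-groups. So there is $j\ge1$ for which $\nabla_1^jf$ is a nonzero constant $\varphi$. Then $\nabla_{c_1}\cdots\nabla_{c_j}f=c_1\cdots c_j\varphi$, so
$$\nabla_{\eta_1}\cdots\nabla_{\eta_j}P_f=\varphi\Bigl(\sum_\pi\eta_1(\pi)\cdots\eta_j(\pi)\Theta_\pi\Bigr)=:m(\eta_1,\dots,\eta_j).$$
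For any $P:U\to\Q/\Z$ and any subgroup $U'\subset U$, the Cauchy--Schwarz inequality gives $|\Av_Ue(P)|^2\le\Av_{\eta'\in U'}\Av_Ue(\nabla_{\eta'}P)$. Use this $j-1$ times with $U'=U_0:=\Hom(\Pi_0,C)$, and once with $U'=U$:
$$|\Av_Ue(P_f)|^{2^j}\le\Av_{\eta_1,\dots,\eta_{j-1}\in U_0}\,\Av_{\eta_j\in U}\,e(m(\eta_1,\dots,\eta_j)).$$
The inner average is $0$ or $1$, since $m$ is linear in $\eta_j$. By \eqref{moment} it is $0$ whenever some $\pi_0\in\Pi_0$ has $\eta_1(\pi_0)=\dots=\eta_{j-1}(\pi_0)=1$. Testing the $d$ basis vectors of $\Pi_0$, we see that the right side is at most $(1-n^{1-j})^d$, which tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proofsect}

\begin{prop}
\label{global}
Suppose $|\Sel_n(E_1/F)|=|\Sel_n(E_2/F)|$ for every finite extension $F/K$. Let $\Sigma$ be a finite set of places, and let $w_v\in W(E_1/K_v)$ for $v\in\Sigma$. Then there is a $G_K$-isomorphism $\lambda:E_1[n]\to E_2[n]$ with $\lambda w_v\in W(E_2/K_v)$ for all $v\in\Sigma$.
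\end{prop}

\begin{proof}
Enlarge $\Sigma$, taking $w_v=0$ at the new places, so that it contains the places above $p\infty$ and all primes of bad reduction. By the Grunwald--Wang theorem we can choose $D$ in \S\ref{lifting} so that $\Sigma$ splits in it. Put
\begin{gather*}
K'=D(E_1[n],E_2[n]),\qquad \Lambda^\pm=\Z_p[\Gal(D/K)]/f^\pm(\sigma),\\
M_i=E_i[n]\otimes\Lambda^+,\qquad R=(\Z/n\Z)[\Gal(K'/K)]/f^-(\sigma).
\end{gather*}
The modules $M_i$ are positive, of the same order $p^r$, and $R$ is negative.

\medskip\noindent{\em Step 1: a base change.}
By Lemma \ref{basic}(iii) there are classes $y\in H^1(K,M_1)$ and $z\in H^1(K,R^r)$ with $y_v=w_v\otimes1$ and $z_v=0$ for $v\in\Sigma$. We make both full by also prescribing their Frobenius values at finitely many primes split in $K'$. Let $K''/K'$ be the extension they cut out.

By weak approximation, choose $K_0/K$ of degree $n$ that is split completely at $\Sigma$, totally ramified at each non-silent prime outside $\Sigma$ where $y$ or $z$ ramifies, and totally ramified at some prime unramified in $K''$. Then $K_0$ is linearly disjoint from $K''$. So passing to $K_0$ keeps $y$ and $z$ full and does not change the set of Galois isomorphisms $E_1[n]\to E_2[n]$. It removes the ramification of $y$ and $z$ outside $\Sigma$, which is tame and of exponent dividing $n$. Replacing $K$ by $K_0$, we may assume that $y\in H^1_\Sigma(M_1)$ and $z\in H^1_\Sigma(R^r)$.

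Choose a set $Q=\{\q_1,\dots,\q_r\}$ of primes outside $\Sigma$, split in $K'$, such that $z$ sends a Frobenius at $\q_j$ to the $j$-th basis vector of $R^r$. We claim that
\begin{equation}
\label{spare}
H^1_{\Sigma\cup Q}(M_i)=H^1_\Sigma(M_i).
\end{equation}
Indeed, push $z$ forward by the maps $R^r\to M_i^*$ that factor through the $j$-th coordinate. This gives classes in $H^1_\Sigma(M_i^*)$ that are trivial on $(\Sigma\cup Q)-\{\q_j\}$ and have arbitrary unramified component at $\q_j$. By the reciprocity law, every class in $H^1_{\Sigma\cup Q}(M_i)$ is therefore unramified at $\q_j$.

\medskip\noindent{\em Step 2: the positive part of a Selmer group.}
Fix a large $S\supset\Sigma\cup Q$. For $v\in S$ put $\cW_{i,v}=W(E_i/K_v)\otimes\Lambda^+\subset H^1(K_v,M_i)$. For $v\notin\Sigma$ this is the unramified subgroup. For admissible $\theta:G_K\to C$ define
$$\cS_i(\theta)=\{\xi\in H^1_S(M_i[C]):\xi_v\in\cW_{i,v}[C]\text{ for all }v\in S\}.$$
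Let $F$ be the \'etale $K$-algebra attached to the $G_K$-set $C$. Selmer groups over an \'etale algebra are understood as products over its factors. Shapiro's lemma and the decomposition $\Z_p[\Gal(D/K)]=\Z_p\oplus\Lambda^+\oplus\Lambda^-$ give
$$\Sel_n(E_i/F\otimes D)=\Sel_n(E_i/F)\oplus\cS_i(\theta)\oplus\cS_i^-(\theta),$$
where $\cS_i^-(\theta)$ is defined with $\Lambda^-$ in place of $\Lambda^+$. Here we have used that $F\otimes D$ is split at $S$, that silent primes impose no condition on the last two summands, and that the condition at every other prime is the unramified one.

The last two summands are dual Selmer groups. By the Greenberg--Wiles formula, the ratio of their orders is a power of $\prod_{v\in S}|W(E_i/K_v)|/|E_i(K_v)[n]|$. That product is $1$, by the same formula for the self-dual group $\Sel_n(E_i/K)$. Our hypothesis therefore gives
\begin{equation}
\label{plus}
|\cS_1(\theta)|=|\cS_2(\theta)|\qquad\text{for every admissible }\theta.
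\end{equation}

\medskip\noindent{\em Step 3: an exact count.}
The finitely many classes in $H^1_S(M_1)$ and $H^1_S(M_2)$ together form one class with values in a product of copies of $M_1$ and $M_2$. Let $X$ be the image of its restriction to $G_{K'}$. By Lemma \ref{basic}(i) we obtain a full class $x\in H^1_S(X)$ such that $\phi\mapsto\phi x$ is an isomorphism $\Hom_{G_K}(X,M_i)\to H^1_S(M_i)$ for $i=1,2$. Put
$$\cS_i=\{\phi\in\Hom_{G_K}(X,M_i):\phi x_v\in\cW_{i,v}\text{ for all }v\in S\}.$$
For $t=(t_1,\dots,t_r)\in X^r$, let $N_i(t)$ be the number of $\phi\in\cS_i$ that kill every $t_j$. We will show that $N_1(t)=N_2(t)$.

The group $G_{K_{\q_j}}$ acts trivially on $X$ and on $\bmu_n$. So there is a homomorphism $a_{\q_j}:G_{K_{\q_j}}\to X$ that maps inertia onto $\langle t_j\rangle$. Put $a_v=0$ for $v\in S-Q$. Since $na_v=0$, Proposition \ref{lift} applies to $x$ and
$$\Xi_v=x_v[0]+a_v\sum_{c\in C}[c].$$
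It gives an admissible $\theta$ and a class $\tilde x\in H^1_S(X[C])$. Consider the $\Z[C]$-linear map
$$\Hom_{G_K}(X,M_i)[C]\to H^1_S(M_i[C]),\qquad \phi=\sum_c\phi_c[c]\mapsto\phi\tilde x.$$
It sends a $C$-invariant element $\phi_0\sum[c]$ to the image of $\phi_0x$ under the diagonal map $H^1(K,M_i)\to H^1(K,M_i[C])$. The latter is injective, because positive modules have no invariants. So the kernel of our map has no nonzero $C$-invariants, and is zero. By Lemma \ref{large}(i) both sides have order $|H^1_S(M_i)|^n$. Hence the map is bijective.

Put $\bar\phi=\sum_c\phi_c$. The subgroups $\cW_{i,v}[C]$ are stable under translation, so $\phi\tilde x\in\cS_i(\theta)$ if and only if
$$\phi_cx_v+\bar\phi a_v\in\cW_{i,v}\qquad\text{for all }c\in C,\ v\in S.$$
By \eqref{spare}, the conditions at $v\notin Q$ say exactly that every $\phi_c$ lies in $\cS_i$. The condition at $\q_j$ then says that $\bar\phi a_{\q_j}$ is unramified, that is, $\bar\phi(t_j)=0$. Therefore
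$$|\cS_i(\theta)|=|\cS_i|^{n-1}N_i(t).$$
With $t=0$, \eqref{plus} gives $|\cS_1|=|\cS_2|$. It then gives $N_1(t)=N_2(t)$ for all $t$.

\medskip\noindent{\em Step 4: counting homomorphisms.}
Let $X'$ be a subgroup of $X$, and let $0\le j\le r$. The average of $N_i(t)$ over $t\in(X')^j\times\{0\}^{r-j}$ is $\sum_{\phi\in\cS_i}|\phi(X')|^{-j}$. The orders $|\phi(X')|$ lie in $\{1,p,\dots,p^r\}$. Inverting a Vandermonde matrix, we find that
\begin{equation}
\label{kill}
|\{\phi\in\cS_i:\phi(X')=0\}|\quad\text{is independent of $i$.}
\end{equation}

Write $y=\phi_yx$. The map $\phi_y:X\to M_1$ is surjective, because $y$ is full. For a $G_K$-submodule $B\subset E_1[n]$, put $X'=\phi_y^{-1}(B\otimes\Lambda^+)$ and
$$H_i(B)=\{\alpha\in\Hom_{G_K}(E_1[n],E_i[n]):\alpha(B)=0,\ \alpha w_v\in W(E_i/K_v)\text{ for }v\in\Sigma\}.$$
Equivariant maps commute with $\sigma$, so they are $\Lambda^+$-linear, and
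$$\Hom_{G_K}(X/X',M_i)=\Hom_{G_K}(E_1[n]/B,E_i[n])\otimes\Lambda^+.$$
Since $y\in H^1_\Sigma(M_1)$, $y_v=w_v\otimes1$ and $\Lambda^+$ is free over $\Z_p$, the group counted in \eqref{kill} is $H_i(B)\otimes\Lambda^+$. Hence $|H_1(B)|=|H_2(B)|$ for every $B$.

We finish with the counting argument of Lov\'asz \cite{Lov}. By M\"obius inversion on the lattice of submodules $B$, the sets $H_1(0)$ and $H_2(0)$ contain the same number of injective maps. The first contains the identity, so the second contains an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An isomorphism as in (c) identifies all the local conditions that define the Selmer groups. So (c) implies (a), and clearly (a) implies (b).

\medskip\noindent{\em {\rm(b)} implies {\rm(c)}.}
Suppose (c) fails. For each of the finitely many $G_K$-isomorphisms $\lambda$ (there may be none), choose a finite extension $L_\lambda$ of a completion of $K$, a character $\chi_\lambda\in\Xset(L_\lambda)$, and a class $w_\lambda\in W(E_1^{\chi_\lambda}/L_\lambda)$ with $\lambda w_\lambda\notin W(E_2^{\chi_\lambda}/L_\lambda)$.

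By weak approximation and Krasner's lemma, there is a finite extension $K_1/K$ that has the fields $L_\lambda$ as its completions at distinct places. We may take it totally ramified at a prime unramified in $K(E_1[n],E_2[n])$, and hence linearly disjoint from that field. Choose $\chi\in\Xset(K_1)$ with the local components $\chi_\lambda$.

Proposition \ref{global}, applied to $E_1^\chi$ and $E_2^\chi$ over $K_1$, gives a $G_{K_1}$-isomorphism $\lambda_0$ with $\lambda_0w_\lambda\in W(E_2^{\chi_\lambda}/L_\lambda)$ for every $\lambda$. Twisting both curves does not change the Galois action on $\Hom(E_1[n],E_2[n])$. So by linear disjointness $\lambda_0$ is a $G_K$-isomorphism $E_1[n]\to E_2[n]$. Taking $\lambda=\lambda_0$ gives a contradiction.

\medskip\noindent{\em An isomorphism as in {\rm(c)} satisfies {\rm(i)}.}
Let $p=2$, and define the cocycle $c$ on $G_K$ as in \S\ref{local}. Let $F$ be the completion of $K_2=K(E_1[2])$ at an odd prime of good reduction for both curves, and let $T\in E_1[2]$. By \eqref{otors}, the homomorphism $g\mapsto c_g(T)$ on $G_F$ lies in the image of $E_2^\chi(F)/2E_2^\chi(F)$ for every $\chi\in\Xset(F)$.

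For $\chi=1$ this image consists of unramified classes. For ramified $\chi$ it contains no nonzero unramified class, because it is generated by the $2$-torsion points and $E_2^\chi(F^{\mathrm{ur}})[2^\infty]=E_2[2]$. So $c$ vanishes on $G_F$. By the Chebotarev theorem it vanishes on $G_{K_2}$.

A subgroup of order $2$ in $\GL_2(\F_2)$ makes $\F_2^2$, and hence $\mathrm{End}(\F_2^2)$, a free module over its group ring. So $H^1(K_2/K,\Hom(E_1[2],E_2[2]))=0$. Thus $c$ is a coboundary, which is (i).

\medskip\noindent{\em {\rm(c)} is equivalent to {\rm(d)}.}
Let $\lambda$ satisfy (i). By Proposition \ref{mult} and symmetry, compatibility at the primes of $S_1\cup S_2$ is equivalent to (ii) and (iii). At the remaining primes above $p$ it is equivalent to (iv), by Propositions \ref{good}, \ref{three} and \ref{two}. At all other places it holds by Proposition \ref{away}.
\end{proof}

\section{Additional questions and remarks}
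\label{remarks}

\subsection{The number of companions}
Mazur and Rubin expect a curve to have only finitely many $p$-Selmer companions, even as $p$ varies \cite[\S1]{MR}. This holds for companions over every finite extension.

\begin{prop}
Fix $E_1/K$. Up to isomorphism, there are only finitely many $E_2/K$ such that, for some $n>1$, the curves $E_1$ and $E_2$ are $n$-Selmer companions over every finite extension of $K$.
\end{prop}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{samered}, $E_2$ has good reduction at every odd prime where $E_1$ does. Apply Shafarevich's finiteness theorem.
\end{proof}

\subsection{Extensions of bounded degree}
For odd $n$, neither twists nor extensions of large degree are needed in (b).

\begin{prop}
For each odd prime power $n$ there is an integer $d(n)$, independent of $K$ and of the curves, with the following property. If $|\Sel_n(E_1/F)|=|\Sel_n(E_2/F)|$ whenever $[F:K]\le d(n)$, then $E_1$ and $E_2$ are $n$-Selmer companions over every finite extension of $K$.
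\end{prop}

\begin{proof}
If $\lambda$ is not compatible at $v$, the proofs of Propositions \ref{mult}, \ref{good} and \ref{three} exhibit the failure with $\chi=1$, over an extension of $K_v$ of degree bounded in terms of $n$. There are at most $n^4$ isomorphisms $\lambda$, so the field $K_1$ in the proof of Theorem \ref{main} can be chosen of bounded degree. The proof of Proposition \ref{global} uses only extensions of degree at most $\ell n^2$, and $\ell$ depends only on $p$.
\end{proof}

\subsection{Companions over a single field}
Our converse uses proper extensions of $K$ in an essential way. It therefore does not prove \cite[Conjecture 7.15]{MR}, which involves only quadratic twists over $K$. Theorem \ref{main} suggests the following question about that setting.

\begin{ques}
Suppose $E_1$ and $E_2$ are $n$-Selmer companions over $K$, and let $\chi\in\Xset(K)$. Is there a $G_K$-isomorphism $\lambda:E_1[n]\to E_2[n]$ with $\lambda W(E_1^\chi/K_v)=W(E_2^\chi/K_v)$ for every place $v$?
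\end{ques}

\end{document}
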